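# Diameters of endomorphism monoids of posets and of products of chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** East, Gould, Miller and Quinn-Gregson determined the left and right diameters of the monoid of order-preserving self-maps of a chain. We determine both diameters for every finite product of chains. We determine the right diameter for arbitrary products of chains and for a large class of conditionally complete lattices. We show that every infinite poset without infinite antichains has left diameter 2 and right diameter at least 2. For arbitrary infinite posets, the possible right diameters are exactly 1, 2, 3, 4 and ∞.

## 1. Introduction

We work in ZFC. For a nonempty poset $P$, let $\operatorname{End}(P)$ be the monoid of monotone (order-preserving) self-maps. As in [1], its product is $\alpha\gamma=\gamma\circ\alpha$. Even when $P$ is a lattice, endomorphisms need only be monotone.

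A finite set $U\subseteq\operatorname{End}(P)$ defines two graphs on $\operatorname{End}(P)$.

- In the *right graph*, $\gamma\circ\alpha$ is adjacent to $\gamma\circ\beta$ for all $\alpha,\beta\in U$ and $\gamma\in\operatorname{End}(P)$.
- In the *left graph*, $\alpha\circ\gamma$ is adjacent to $\beta\circ\gamma$ for all such $\alpha,\beta,\gamma$.

The *right* and *left diameters* $D_r(P)$ and $D_l(P)$ of $\operatorname{End}(P)$ are the least diameters of these graphs as $U$ varies, with $\infty$ allowed. This is the definition of [1]. For $|P|>1$, diameter 1 means that the corresponding diagonal act is finitely generated.

### Previous results

The best previous result I know of is the following.

**Theorem** (East, Gould, Miller, Quinn-Gregson [1]). *Let $C$ be an infinite chain. Then $D_l(C)=2$ and $D_r(C)\in\{2,3\}$. Moreover, $D_r(C)=2$ if and only if $C$ is a quotient of $C\setminus\{z\}$ for some endpoint $z$.*

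Gallagher [3] had excluded diameter 1 for infinite chains; see also Apraksina [5]. Infinite antichains have both diameters equal to 1 [4]. The diameters of many other transformation monoids are computed in [2]. All the values found there are at most 4, and the authors note that they know no natural example with a larger finite value.

### New results

A monotone map $\alpha:P\to Q$ is *split* if $\lambda\circ\alpha=\mathrm{id}_P$ for some monotone $\lambda:Q\to P$. A *replica* of $P$ is the image of a split map $P\to P$, that is, a retract isomorphic to $P$. A subset is *spanning* if every element of $P$ lies weakly between two of its elements. Two subsets are *incomparable* if no element of one is comparable with an element of the other.

- A poset is **shiftable** if it has a replica that is not spanning.
- A poset is **duplicable** if it has two incomparable replicas.
- A chain is **doubling** if it has replicas $R<R'$, one entirely below the other.

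Duplicable posets and doubling chains are shiftable.

For chains, shiftability is exactly the condition in the theorem above. Indeed, if $\alpha$ has left inverse $\lambda$ and $b<\alpha(C)$, then $\lambda(b)$ is the minimum of $C$, and $\alpha$ moves it. By this observation, its dual and its obvious converse, $C$ is shiftable if and only if a split endomorphism moves an endpoint. Now apply [1, Proposition 4.1].

**Theorem A.** *Let $L=C_1\times\dots\times C_d$ be a product of chains, ordered coordinatewise, with $L$ infinite. Then $D_l(L)=2$, and*
$$D_r(L)=\begin{cases}1&\text{if at least two factors are doubling,}\\ 2&\text{if some factor is shiftable and at most one is doubling,}\\ 3&\text{if no factor is shiftable.}\end{cases}$$

The case $d=1$ is the whole of the theorem of [1]. As further examples, $\mathbb Z^d$, $\mathbb Q^d$ and $\mathbb R^d$ have right diameter 3, while $\mathbb N^d$ and $\mathbb N\times\mathbb Z$ have right diameter 2. The cube $[0,1]^d$ has right diameter 1 for $d\ge2$.

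A lattice is *conditionally complete* if every nonempty subset bounded above has a supremum, and dually. Call $L$ *stackable* if, for every finite $E\subseteq L$ and every $n$, there are order embeddings $\iota_1,\dots,\iota_n:E\to L$ with $\iota_1(E)<\dots<\iota_n(E)$. Nontrivial lattice-ordered groups are stackable, as are lattices containing every finite poset.

**Theorem B.** *Let $L$ be an infinite lattice that is either a product of an arbitrary family of chains, or conditionally complete and stackable. Then $D_r(L)=1$ if $L$ is duplicable, $D_r(L)=2$ if $L$ is shiftable but not duplicable, and $D_r(L)=3$ otherwise.*

**Theorem C.** *Let $P$ be an infinite poset with no infinite antichain. Then $D_l(P)=2$ and $2\le D_r(P)\le4$. If $P$ is directed upwards or downwards, then $D_r(P)\in\{2,3\}$.*

**Theorem D.** *For any poset $P$, we have $D_r(P)=\infty$ if the comparability graph of $P$ is connected and has infinite diameter, and $D_r(P)\le4$ otherwise. Each of $1,2,3,4,\infty$ is attained by a countably infinite poset.*

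Section 9 gives monoids of affine maps with every right diameter $k\ge3$, which addresses the remark in [2].

Two ideas are taken from [1]: routing paths through constant maps, and constructing test maps that preserve finitely many gaps. The upper bounds in Section 2 are elementary extensions of the first idea and may be known to experts. The main contributions are the lower bounds and exact criteria.

## 2. General lemmas

Write $c_x$ for the constant map with value $x$. Write ${\uparrow}X$ and ${\downarrow}X$ for the up-set and down-set generated by $X$. In lower bounds we may assume $\mathrm{id}\in U$, so that every vertex has a loop.

Given $U$, fix $o\in P$ and put
$$B=\{\beta(o):\beta\in U\},\qquad N(\theta)=\{\gamma(b): b\in B,\ \gamma\in\operatorname{End}(P),\ \gamma\circ\alpha=\theta\text{ for some }\alpha\in U\}.$$

**Lemma 1.** *If $\theta,\varphi$ have distance at most 2 in the right graph, then $N(\theta)\cap N(\varphi)\ne\emptyset$. If they have distance at most 3, then $\delta(b)\in N(\theta)$ and $\delta(b')\in N(\varphi)$ for some $b,b'\in B$ and $\delta\in\operatorname{End}(P)$.*

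*Proof.* Take a walk of length exactly 2, respectively 3, and evaluate its inner vertices at $o$. ∎

Say that $(\alpha_1,\dots,\alpha_n)$ *generates* $(\theta_1,\dots,\theta_n)$ if there is one endomorphism $\gamma$ with $\theta_r=\gamma\circ\alpha_r$ for all $r$.

**Lemma 2.** *If $D_r(P)=1$, there is a constant $M$ such that, for every $n$, some set $T_n$ of at most $M^n$ tuples generates all $n$-tuples of endomorphisms.*

*Proof.* Take $M=|U|^2$ and $T_1=\{(\mathrm{id})\}$. Suppose $\theta_r=\gamma\circ\alpha_r$ for $r\le n$, and write $(\gamma,\theta_{n+1})=(\delta\circ\alpha,\delta\circ\beta)$ with $\alpha,\beta\in U$. Then $(\alpha\circ\alpha_1,\dots,\alpha\circ\alpha_n,\beta)$ generates $(\theta_1,\dots,\theta_{n+1})$. ∎

**Lemma 3.** *Let $P$ be a poset, with distances measured in its comparability graph.*

1. *$D_l(P)\le2$.*
2. *If $P$ is disconnected, or directed upwards or downwards, then $D_r(P)\le3$.*
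3. *If $P$ is connected of finite diameter, then $D_r(P)\le4$.*
4. *If $P$ is connected of infinite diameter, then $D_r(P)=\infty$.*

*Proof.* (1) For $U=\{\mathrm{id},c_x\}$, every map is adjacent to $c_x$ in the left graph.

For (2) and (3) use $U=\{\mathrm{id},c_x,c_y\}$, with $x,y$ chosen below. Every $\theta$ is adjacent to $c_{\theta(x)}$. Also, $c_a$ is adjacent to $c_b$ whenever an endomorphism sends $(x,y)$ to $(a,b)$ or $(b,a)$.

(2) We make all constants adjacent. If $P$ is disconnected, take $x,y$ in different components. If $P$ is a nontrivial chain, take $x<y$. Otherwise assume, by duality, that $P$ is directed upwards and is not a chain.

If some $x,y$ have no common lower bound, send ${\downarrow}x$ to $a$, send ${\downarrow}y$ to $b$, and send everything else to an upper bound of $a,b$. If there is no such pair, take any incomparable $x,y$. Send $z$ to a fixed lower bound of $a,b$, to $a$, to $b$, or to a fixed upper bound, according as $z$ is above neither, only $x$, only $y$, or both.

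(3) By (2) we may assume that the diameter is $n\ge2$. Take $x,y$ at distance $n$. Since $n\le2(n-1)$, it suffices to send $(x,y)$ to any pair $(a,b)$ at distance $r\le n-1$.

A shortest path $a=z_0,\dots,z_r=b$ alternates, so by duality assume $z_0<z_1>z_2<\cdots$. Put $A_0={\downarrow}x$, $A_1={\uparrow}A_0$, $A_2={\downarrow}A_1$, and so on. Let $\ell(z)$ be the least $m$ with $z\in A_m$. Then $\ell(y)\ge n-1$. If $z\le z'$ have different levels, the levels differ by one and $\ell(z)$ is even. Hence $z\mapsto z_{\min(\ell(z),r)}$ is the required endomorphism.

(4) If $\theta,\varphi$ are adjacent, the distance from $\theta(o)$ to $\varphi(o)$ is at most the largest distance between points of $B$. So constants occur at unbounded distances in the right graph. ∎

Let $L$ be a lattice, let $f,g\in\operatorname{End}(L)$, and let $X,Y$ be up-sets. The *patch* $[f,g]_{X,Y}$ equals $f\wedge g$ outside $X\cup Y$, equals $f$ on $X\setminus Y$, equals $g$ on $Y\setminus X$, and equals $f\vee g$ on $X\cap Y$. It is monotone, because $f\wedge g\le f,g\le f\vee g$.

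**Lemma 4.** *A duplicable lattice has $D_r=1$. A shiftable lattice has $D_r\le2$.*

*Proof.* Let $\theta,\varphi\in\operatorname{End}(L)$. Suppose $\alpha,\beta$ have left inverses $\lambda,\mu$ and incomparable images. Then
$$\gamma=[\theta\circ\lambda,\varphi\circ\mu]_{{\uparrow}\alpha(L),\,{\uparrow}\beta(L)}$$
satisfies $\gamma\circ\alpha=\theta$ and $\gamma\circ\beta=\varphi$.

For the second statement, assume by duality that $\alpha$ has left inverse $\lambda$ and that $b\notin X={\uparrow}\alpha(L)$. Let $\gamma$ equal $\theta\circ\lambda$ on $X$ and $(\theta\wedge\varphi)\circ\lambda$ elsewhere. It shows that, for $U=\{\alpha,c_b\}$, the map $\theta$ is adjacent to the constant with value $\theta(\lambda(b))\wedge\varphi(\lambda(b))$. By symmetry, so is $\varphi$. ∎

For Theorem B it therefore remains to prove that $D_r\le2$ implies shiftability, and that $D_r=1$ implies duplicability.

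## 3. Test maps on products of chains

A *gap* of a chain $C$ is a partition $(A,A')$ with $A<A'$, where $A$ has no maximum and $A'$ has no minimum. **We allow either part to be empty.** An endomorphism $\tau$ *respects* the gap if no $c\in C$ satisfies $\tau(A)\le c\le\tau(A')$. The identity respects every gap.

The next lemma uses a standard selection argument from the theory of retracts; compare [7].

**Lemma 5.** *Let $\alpha:P\to Q$ and $\pi:P\to C$ be monotone, where $C$ is a chain. For $b\in Q$ put*
$$A_b=\{\pi(x):\alpha(x)\le b\},\qquad A'_b=\{\pi(x):\alpha(x)\ge b\}.$$
*If there is no monotone $\lambda:Q\to C$ with $\lambda\circ\alpha=\pi$, then one of the following holds:*

1. *$\alpha(x)\le\alpha(y)$ and $\pi(x)>\pi(y)$ for some $x,y$;*
2. *$({\downarrow}A_b,{\uparrow}A'_b)$ is a gap for some $b$.*

*Proof.* Suppose both fail. Then $A_b\le A'_b$. The set $J_b=\{c:A_b\le c\le A'_b\}$ is nonempty, since otherwise (2) would hold. Fix a well-ordering of $C$, and let $\lambda(b)$ be the first element of $J_b$ in that well-ordering.

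If $b\le b'$ and $\lambda(b)>\lambda(b')$, then $A_{b'}\le\lambda(b')<\lambda(b)\le A'_b$. Since $A_b\subseteq A_{b'}$ and $A'_{b'}\subseteq A'_b$, both values lie in $J_b\cap J_{b'}$. This contradicts their choice, so $\lambda$ is monotone. Finally, $J_{\alpha(x)}=\{\pi(x)\}$, so $\lambda\circ\alpha=\pi$. ∎

**Lemma 6.** *Let $L=\prod_{i\in I}C_i$ and let $V\subseteq\operatorname{End}(L)$ be finite. There are finite sets $E_i\subseteq C_i$ and finite sets $G_i$ of gaps of $C_i$, empty for all but finitely many $i$, with the following property.*

*Call a coordinatewise map $\theta=\prod\theta_i$ **admissible** if each $\theta_i\in\operatorname{End}(C_i)$ is injective on $E_i$ and respects the gaps in $G_i$. If $\theta$ is admissible and $\theta=\gamma\circ\alpha$ with $\alpha\in V$ and $\gamma\in\operatorname{End}(L)$, then $\alpha$ is split.*

*Proof.* If $\alpha\in V$ is not split, Lemma 5 applies to some coordinate projection $\pi_i$.

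In case (1), put $x_i,y_i$ into $E_i$. A factorisation $\theta=\gamma\circ\alpha$ would give $\theta_i(x_i)\le\theta_i(y_i)$, contrary to injectivity on $E_i$.

In case (2), put the gap into $G_i$. A factorisation would give $\theta_i(A_b)\le\gamma(b)_i\le\theta_i(A'_b)$, so $\theta_i$ would not respect the gap. ∎

**Proof of Theorem B for infinitely many nontrivial factors.** Apply Lemma 6 to $U$. Choose distinct $j,k$ such that $C_j,C_k$ are nontrivial and $E_j,E_k,G_j,G_k$ are empty. Choose $a<a'$ in $C_j$ and $e<e'$ in $C_k$. In these two coordinates, let $\theta$ be constantly $(a,e')$ and let $\varphi$ be constantly $(a',e)$. Let both be the identity in all other coordinates. Both maps are admissible.

If $L$ is not shiftable, every split map has spanning image. Hence all points of $N(\theta)$ have $j$-th coordinate $a$, and all points of $N(\varphi)$ have $j$-th coordinate $a'$. By Lemma 1, the distance between $\theta$ and $\varphi$ is at least 3.

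If the right graph has diameter 1, write $(\theta,\varphi)=(\gamma\circ\alpha,\gamma\circ\beta)$ with $\alpha,\beta\in U$. Then $\alpha,\beta$ are split. Their images are incomparable because those of $\theta,\varphi$ are. So $L$ is duplicable. ∎

A finite set $G$ of gaps cuts a chain $C$ into finitely many nonempty intervals, its *pieces*. If a piece has a minimum, that element is the minimum of $C$, and dually. If $C$ is infinite, every piece is therefore infinite.

**Lemma 7.** *Let $C$ be an infinite chain, $G$ a finite set of gaps, and $E\subseteq C$ a finite set. In each piece $K$ choose $p_K\le q_K$ with $E\cap K\subseteq[p_K,q_K]$. For every $n$ there are $\tau^1,\dots,\tau^n\in\operatorname{End}(C)$ that are injective on $E$, respect the gaps in $G$, map each piece into itself, and satisfy*
$$\tau^r(q_K)<\tau^s(p_K)\qquad\text{for all }K\text{ and all }r<s.$$

*Proof.* Since $K$ is infinite, there are monotone maps $h^r:[p_K,q_K]\to K$, injective on $E\cap K$, with finite images lying strictly one above another. Extend $h^r$ to $K$ by
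$$\tau^r(t)=\min(t,h^r(p_K))\quad(t<p_K),\qquad \tau^r(t)=\max(t,h^r(q_K))\quad(t>q_K).$$
If $K$ has no maximum, then $\tau^r(K)$ is cofinal in $K$, and dually. Hence the gaps in $G$ are respected. ∎

## 4. Finite products: the right diameter

In this section and the next, $L=C_1\times\dots\times C_d$ is infinite. We discard one-element factors. Write $x[i:=t]$ for $x$ with its $i$-th coordinate replaced by $t$.

**Lemma 8.** *For each split $\alpha\in\operatorname{End}(L)$ there is a permutation $\sigma$ of the coordinates with these properties.*

- *(a) If $x_i<y_i$, then $\alpha(x)_{\sigma i}<\alpha(y)_{\sigma i}$, whatever the other coordinates of $x,y$ are.*
- *(b) $|C_i|=|C_{\sigma i}|$. If $C_i$ is finite, then $\alpha(x)_{\sigma i}$ is the image of $x_i$ under the unique isomorphism $C_i\to C_{\sigma i}$.*
- *(c) For each $u\in L$, the **line map** $t\mapsto\alpha(u[i:=t])_{\sigma i}$ is a split map $C_i\to C_{\sigma i}$.*
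- *(d) There is a split map $C_{\sigma i}\to C_i$.*

*Proof.* (a) We use the critical-pair argument of dimension theory. Fix $p,q$ with $p_k<q_k$ for all $k$. An *$i$-pair* is a pair $(p[i:=s],q[i:=t])$ with $p_i\le t<s\le q_i$. Since $\alpha$ is an order embedding, each $i$-pair $(v,w)$ is *reversed* by some coordinate $j$, meaning $\alpha(v)_j>\alpha(w)_j$.

If $(v',w')$ is an $i'$-pair with $i'\ne i$, then $v\le w'$ and $v'\le w$, so no coordinate reverses both pairs. There are $d$ values of $i$ and $d$ coordinates. Hence exactly one coordinate $\sigma i$ reverses $i$-pairs, it reverses all of them, and $\sigma$ is a permutation. For $x,y\in[p,q]$ with $x_i<y_i$, we get
$$\alpha(x)_{\sigma i}\le\alpha(q[i:=x_i])_{\sigma i}<\alpha(p[i:=y_i])_{\sigma i}\le\alpha(y)_{\sigma i}.$$
By uniqueness, enlarging $[p,q]$ does not change $\sigma$. This proves (a).

(b) By (a), $|C_i|\le|C_{\sigma i}|$, and going round the cycle of $\sigma$ gives equality. The sets $\{\alpha(x)_{\sigma i}:x_i=t\}$ are nonempty and strictly increase with $t$. In the finite case they must be singletons.

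(c) Suppose the line map $e$ is not split. It is strictly increasing, so Lemma 5 gives a gap $(A,A')$ of $C_i$ and a point $c$ with $e(A)\le c\le e(A')$. Since $A$ has no maximum, (a) gives $\alpha(x)_{\sigma i}\le c$ whenever $x_i\in A$. Dually, $\alpha(x)_{\sigma i}\ge c$ whenever $x_i\in A'$.

Choose $p,m,q\in L$ with $p_k<m_k<q_k$ for infinite $C_k$, and $p_k=m_k=q_k$ for finite $C_k$. Put $b=\alpha(m)[\sigma i:=c]$. By (a) and (b),
$$\alpha(p[i:=a])\le b\le\alpha(q[i:=a'])\qquad(a\in A,\ a'\in A'),$$
with each inequality holding separately. A left inverse $\lambda$ of $\alpha$ gives $A\le\lambda(b)_i\le A'$, which is impossible.

(d) Compose line maps round the rest of the cycle. ∎

**Proposition 9.** *If no factor is shiftable, then $D_r(L)\ge3$.*

*Proof.* Every line map $e$ of a split endomorphism has spanning image. Indeed, precomposing $e$ with the map in (d) gives a replica of $C_{\sigma i}$ inside that image.

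Apply Lemma 6 to $U$, and cut each $C_i$ into pieces using $G_i$.

*Claim. If $\alpha$ is split and $b\in L$, there are $p,q\in L$ with $\alpha(p)\le b\le\alpha(q)$ such that, for each $i$, the points $p_i,q_i$ lie in the same piece.*

Fix $i$, a line map $e:C_i\to C_{\sigma i}$, and a left inverse $\mu$ of $e$. Let $K$ be the piece containing $t=\mu(b_{\sigma i})$.

If there are $s'<s<t$ in $K$, put $p_i=s'$. Whenever $x_i=p_i$, we then have $\alpha(x)_{\sigma i}<e(s)<b_{\sigma i}$.

Otherwise $K$ has a minimum, which is $\min C_i$; take this as $p_i$. Every line map sends it to $\min C_{\sigma i}$, because its image is spanning. So again $\alpha(x)_{\sigma i}\le b_{\sigma i}$ whenever $x_i=p_i$.

Choose $q_i\in K$ dually. This proves the claim.

Assume $C_1$ is infinite. Apply the claim to each split $\alpha\in U$ and each $b\in B$. In the pieces $K$ of $C_1$, choose intervals $[p_K,q_K]$ covering $E_1$ and all the resulting points $p_1,q_1$. Take $\tau^1,\tau^2$ from Lemma 7 and put $\theta^r=\tau^r\times\mathrm{id}\times\dots\times\mathrm{id}$.

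These maps are admissible. By the claim, the first coordinate of every point of $N(\theta^r)$ lies in
$$\bigcup_K[\tau^r(p_K),\tau^r(q_K)].$$
These two unions are disjoint, so Lemma 1 finishes the proof. ∎

**Proposition 10.** *If at most one factor is doubling, then $D_r(L)\ne1$.*

*Proof.* Suppose $D_r(L)=1$. With $M$ as in Lemma 2, choose $n$ with $n!>M^n(d!)^n$. Apply Lemma 6 to the set of all entries of tuples in $T_n$.

Choose $u^-,u,u^+\in L$ as follows. For infinite $C_i$, take $u_i^-<u_i<u_i^+$ in one piece. For finite $C_i$, take the three coordinates equal. Lemma 7, with identity maps on the finite factors, gives admissible $\theta^1,\dots,\theta^n$ such that
$$\theta^r_i(u_i^+)<\theta^s_i(u_i^-)\qquad(r<s,\ C_i\text{ infinite}).\tag{1}$$

*Claim. Let $\alpha,\beta$ be split, with the same permutation $\sigma$. Then there are an infinite factor $C_i$ and points $x,y$ with $x_i=u_i^-$ and $y_i=u_i^+$, such that $\alpha(x)\le\beta(y)$ or $\beta(x)\le\alpha(y)$.*

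Write $\alpha\preceq_k\beta$ if there are $s,t\in C_k$ such that $\alpha(x)_{\sigma k}\le\beta(y)_{\sigma k}$ whenever $x_k=s$ and $y_k=t$. If $\alpha(u)_{\sigma k}\le\beta(u)_{\sigma k}$, then $(s,t)=(u_k^-,u_k^+)$ works, by Lemma 8. So at least one of $\alpha\preceq_k\beta$ and $\beta\preceq_k\alpha$ holds.

If $C_k$ is not doubling, both hold. By symmetry it suffices to prove the first.

- Suppose $C_k$ has no maximum. The line map of $\beta$ through $u$ is split, so its image has no upper bound. Choose $t'$ where its value is at least $\alpha(u)_{\sigma k}$, and take $t>t'$ and $s=u_k^-$.
- The case where $C_k$ has no minimum is dual.
- Suppose $C_k$ has both endpoints. If $(s,t)=(\min C_k,\max C_k)$ fails, the image of some line map of $\beta$ lies strictly below the image of some line map of $\alpha$. Composing with the map in Lemma 8(d) shows that $C_k$ is doubling, a contradiction.

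At most one factor is doubling. So, after interchanging $\alpha$ and $\beta$ if necessary, $\alpha\preceq_k\beta$ for every $k$.

If $\beta(u)\le\alpha(u)$, take $x=u^-$ and $y=u^+$. Otherwise $\alpha(u)_{\sigma i}<\beta(u)_{\sigma i}$ for some $i$, and $C_i$ is infinite by Lemma 8(b). Take $(x_i,y_i)=(u_i^-,u_i^+)$, and for $k\ne i$ let $(x_k,y_k)$ witness $\alpha\preceq_k\beta$. Then $\alpha(x)\le\beta(y)$. This proves the claim.

Now fix $(\alpha_1,\dots,\alpha_n)\in T_n$, and consider the permutations $\pi$ for which it generates $(\theta^{\pi(1)},\dots,\theta^{\pi(n)})$. If there is one, all the $\alpha_r$ are split. Group the indices $r$ into at most $d!$ classes according to the permutation $\sigma$ of $\alpha_r$.

For distinct $r,s$ in one class, the claim gives, say, $\alpha_r(x)\le\alpha_s(y)$. By (1), this forces $\pi(r)<\pi(s)$. Thus the relative order of the values of $\pi$ within each class is fixed, which leaves at most $(d!)^n$ possibilities for $\pi$. Hence $n!\le M^n(d!)^n$, a contradiction. ∎

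A product of replicas of the factors is a replica of $L$. So a shiftable factor makes $L$ shiftable. If $C_1,C_2$ have replicas $R_1<R_1'$ and $R_2<R_2'$, then $R_1\times R_2'\times\prod_{i>2}C_i$ and $R_1'\times R_2\times\prod_{i>2}C_i$ are incomparable replicas. Together with Lemma 4 and Propositions 9 and 10, this gives
$$\text{some factor is shiftable}\iff L\text{ is shiftable}\iff D_r(L)\le2,$$
$$\text{two factors are doubling}\iff L\text{ is duplicable}\iff D_r(L)=1.$$
Since $D_r(L)\le3$ by Lemma 3, this proves the formula for $D_r$ in Theorem A. It also completes Theorem B for products of chains.

## 5. Finite products: the left diameter

By Lemma 3 it suffices to rule out $D_l(L)=1$. Suppose the left graph of $U$ has diameter 1. For each $\varphi\in\operatorname{End}(L)$, choose $f,g\in U$ and $h_\varphi\in\operatorname{End}(L)$ with
$$f\circ h_\varphi=\mathrm{id},\qquad g\circ h_\varphi=\varphi.$$
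The map $h_\varphi$ is split; let $\sigma$ be its permutation. Call $(f,g,\sigma)$ the *type* of $\varphi$. There are finitely many types.

Write $x\ll y$ if $x\le y$ and $x_i<y_i$ for every infinite $C_i$. Call $v$ *interior* if $v^-\ll v\ll v^+$ for some $v^-,v^+$.

*Claim. Suppose $\varphi,\psi$ have the same type, and $h_\varphi(v)\le h_\psi(w)$ for some interior $v,w$. Then $\psi(x)\le\varphi(y)$ whenever $x\ll y$.*

It suffices to prove $h_\psi(x)\le h_\varphi(y)$ and apply $g$. For finite factors the required inequality follows from Lemma 8(b). Suppose that $C_i$ is infinite and $h_\varphi(y)_{\sigma i}<h_\psi(x)_{\sigma i}$. Put
$$y'=(y\wedge v^-)[i:=y_i]\le y,\qquad x'=(x\vee w^+)[i:=x_i]\ge x.$$
Then $h_\varphi(y')_{\sigma i}<h_\psi(x')_{\sigma i}$. For $k\ne i$, Lemma 8(a,b) gives
$$h_\varphi(y')_{\sigma k}\le h_\varphi(v)_{\sigma k}\le h_\psi(w)_{\sigma k}\le h_\psi(x')_{\sigma k}.$$
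Thus $h_\varphi(y')\le h_\psi(x')$. Applying $f$ gives $y_i\le x_i$, contrary to $x\ll y$. This proves the claim.

Choose $A\subseteq L$ with $|A|=|L|$ such that the constants $c_a$, for $a\in A$, all have the same type. Fix interior points $v\ll w$, and put $x^a=h_{c_a}(v)$ and $y^a=h_{c_a}(w)$. By Lemma 8, $x^a\ll y^a$. If $x^a\le y^b$, then applying $g$ gives $a\le b$, while the claim gives $b\le a$. Hence
$$x^a\le y^b\iff a=b.\tag{2}$$

For $T\subseteq A$, let $\varphi_T$ take the value $w$ on ${\uparrow}\{x^a:a\in T\}$ and the value $v$ elsewhere. Since $2^{|L|}>|L|$, there are $T\ne T'$ such that $\varphi_T,\varphi_{T'}$ have the same type and $h_{\varphi_T}(v)=h_{\varphi_{T'}}(v)$. We may assume there is $a\in T'\setminus T$. The claim and (2) give
$$w=\varphi_{T'}(x^a)\le\varphi_T(y^a)=v,$$
a contradiction. Theorem A is proved. ∎

## 6. Conditionally complete lattices

Let $L$ be conditionally complete and stackable. Say that a map *preserves unboundedness* if it sends sets without an upper bound to sets without an upper bound, and likewise for lower bounds.

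An order embedding $\alpha:L\to L$ that preserves unboundedness is split. To see this, fix $e\in L$ and define
$$\lambda(y)=\sup\bigl(\{e\}\cup\{x:\alpha(x)\le y\}\bigr)\ \wedge\ \inf\{x:\alpha(x)\ge y\},$$
omitting the second term when its set is empty. The supremum and infimum exist, $\lambda$ is monotone, and $\lambda(\alpha(x))=(e\vee x)\wedge x=x$.

Let $V\subseteq\operatorname{End}(L)$ be finite. For each $\alpha\in V$ that is not an order embedding, choose $x\not\le y$ with $\alpha(x)\le\alpha(y)$. Let $[p,q]$ be *any* interval containing all these witnesses, and let $E$ consist of the witnesses together with $p,q$. Choose order embeddings with $\iota_1(E)<\dots<\iota_n(E)$, and put
$$h_r(x)=\iota_r(p)\vee\bigvee\{\iota_r(z):z\in E,\ z\le x\},\qquad \theta^r=[h_r,\mathrm{id}]_{{\uparrow}p,\ L\setminus{\downarrow}q}.$$

The map $\theta^r$ agrees with $\iota_r$ on $E$. It satisfies $\theta^r(x)\ge x$ for $x\not\le q$, and $\theta^r(x)\le x$ for $x\not\ge p$. Removing ${\downarrow}q$ from a set with no upper bound leaves a set with no upper bound, and dually. So $\theta^r$ preserves unboundedness.

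Consequently, if $\theta^r=\gamma\circ\alpha$ with $\alpha\in V$, then $\alpha$ is an order embedding that preserves unboundedness, and hence is split. Also $\theta^r(q)<\theta^s(p)$ for $r<s$.

*Suppose $L$ is not shiftable.* Take $V=U$ and $n=2$. Choose $[p,q]$ so large that $\alpha(p)\le B\le\alpha(q)$ for every split $\alpha\in U$. Then $N(\theta^r)\subseteq[\theta^r(p),\theta^r(q)]$, and Lemma 1 gives $D_r(L)\ge3$.

*Suppose $L$ is not duplicable but $D_r(L)=1$.* Choose $n$ with $n!>M^n$, and let $V$ be the set of entries of tuples in $T_n$. Choose $[p,q]$ so large that any split $\alpha,\beta\in V$ satisfy $\alpha(p)\le\beta(q)$ or $\beta(p)\le\alpha(q)$. If $(\alpha_1,\dots,\alpha_n)\in T_n$ generates $(\theta^{\pi(1)},\dots,\theta^{\pi(n)})$, then its entries are split, and $\alpha_r(p)\le\alpha_s(q)$ with $r\ne s$ forces $\pi(r)<\pi(s)$. So each tuple accounts for at most one $\pi$. This gives $n!\le M^n$, a contradiction.

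Theorem B is proved. ∎

## 7. Posets without infinite antichains

Let $P$ be infinite with no infinite antichain. If $P$ is connected, it has finite diameter, since otherwise points at distances $0,2,4,\dots$ from a fixed point would form an infinite antichain. So Lemma 3 gives all the upper bounds in Theorem C. It remains to exclude diameter 1 on each side.

### The left diameter

A *well partial order* is a poset with no infinite antichain and no infinite strictly descending sequence. We use the theorem of de Jongh and Parikh [6]. The linear extensions of a well partial order $Q$ have a largest order type $o(Q)$, and
$$o(Q\sqcup Q')=o(Q)\oplus o(Q'),\qquad o(Q\times Q')=o(Q)\otimes o(Q'),$$
where $\oplus,\otimes$ are the natural ordinal operations. If $Q'$ is a monotone image of $Q$, then $o(Q')\le o(Q)$: list the fibres according to a linear extension of $Q'$, and linearly extend each fibre.

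Suppose $D_l(P)=1$. Applying this to pairs of constants shows that $P\times P$ is a monotone image of a disjoint union of $k=|U|^2$ copies of $P$. Hence $P\times P$ has no infinite antichain.

It follows that $P$ cannot contain both a strictly increasing sequence $(a_n)$ and a strictly decreasing sequence $(b_n)$, as the pairs $(a_n,b_n)$ would form an antichain. By duality we may assume that $P$ is a well partial order. Then $o(P)\otimes o(P)\le o(P)\otimes k$. This is impossible, because $o(P)$ is infinite and the natural product is strictly increasing in each nonzero argument.

### The right diameter

We use the standard antichain rank; see [8]. For a poset $X$ with no infinite antichain and $E\subseteq X$, let $X_E$ be the set of elements incomparable with all members of $E$. Define recursively
$$\rho(X)=\sup\{\rho(X_{\{x\}})+1:x\in X\},\qquad\rho(\emptyset)=0.$$
The rank does not increase on passing to a subset. If $X,Y$ are incomparable subsets, induction on $\rho(Y)$ gives
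$$\rho(X\cup Y)\ge\rho(X)+\rho(Y).\tag{3}$$

**Lemma 11.** *Let $f:X\to Y$ be a map between posets without infinite antichains, and suppose $\rho(X)>\xi+\rho(Y)$. Then some finite antichain $E\subseteq X$ satisfies $\rho(X_E)\ge\xi$ and contains distinct $x,y$ with $f(x)\le f(y)$.*

*Proof.* Otherwise $f$ maps every finite antichain $E$ with $\rho(X_E)\ge\xi$ injectively onto an antichain. For such $E$ we prove $\rho(X_E)\le\xi+\rho(Y_{f(E)})$, by induction on $\rho(X_E)$.

Let $x\in X_E$ and $E'=E\cup\{x\}$. If $\rho(X_{E'})<\xi$, then $\rho(X_{E'})+1\le\xi$. Otherwise $f(x)\in Y_{f(E)}$, and
$$\rho(X_{E'})+1\le\xi+\rho(Y_{f(E')})+1\le\xi+\rho(Y_{f(E)}).$$
This completes the induction. The case $E=\emptyset$ contradicts the hypothesis. ∎

Choose an ordinal $\delta$ and an integer $m$ with $\omega^\delta\le\rho(P)<\omega^\delta\cdot m$. Call an endomorphism *small* if its image has rank less than $\omega^\delta$.

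Suppose $D_r(P)=1$, and choose $n$ with $n!>M^nm^n$. Let $f_1,\dots,f_l$ be the small maps occurring as entries of tuples in $T_n$. Put $\xi_l=0$ and $\xi_{j-1}=\xi_j+\rho(f_j(P))+1$. Then $\xi_0<\omega^\delta$: if $\delta=0$ there are no small maps, and otherwise this follows from additive indecomposability.

Apply Lemma 11 successively to $f_1,\dots,f_l$, with $\xi=\xi_1,\dots,\xi_l$, each time passing from $X$ to $X_E$. We obtain distinct, pairwise incomparable points $x_1,y_1,\dots,x_l,y_l$ with $f_j(x_j)\le f_j(y_j)$.

By Ramsey's theorem, $P$ contains a chain $a_1<b_1<\dots<a_n<b_n$. Let $\theta^r$ equal $b_r$ on ${\uparrow}\{x_1,\dots,x_l\}$ and $a_r$ elsewhere. Since $\theta^r(x_j)>\theta^r(y_j)$, no $\theta^r$ has the form $\gamma\circ f_j$.

Some $(\alpha_1,\dots,\alpha_n)\in T_n$ generates $(\theta^{\pi(1)},\dots,\theta^{\pi(n)})$ for more than $m^n$ permutations $\pi$. None of its entries is small. For $r\ne s$, write $r\to s$ if some point of $\alpha_r(P)$ is below or equal to some point of $\alpha_s(P)$. This forces $\pi(r)<\pi(s)$ for each of these permutations. So $\to$ generates a partial order on $\{1,\dots,n\}$ with more than $m^n$ linear extensions.

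An $n$-element poset covered by at most $m$ chains has at most $m^n$ linear extensions. By Dilworth's theorem, our order therefore has an antichain of size $m$. This gives $m$ pairwise incomparable subsets of $P$, each of rank at least $\omega^\delta$. By (3), $\rho(P)\ge\omega^\delta\cdot m$, a contradiction. Theorem C is proved. ∎

**Remark.** Theorem B does not hold for all lattices. Let $L$ be $0<\{a,b\}<1<2<\cdots$, with $a,b$ incomparable. Every self-embedding fixes $0$ and has cofinal image, so $L$ is not shiftable.

Let $\alpha_1,\alpha_2$ be the two monotone bijections $L\to\{1,2,\dots\}$. If $\theta(0)\ne0$, then $\theta(L)$ is a chain, so $\theta=\gamma\circ\alpha_i$ for some $i$ and some $\gamma$ fixing $0$. Hence every map is adjacent to $c_0$ for $U=\{\mathrm{id},\alpha_1,\alpha_2,c_0\}$. By Theorem C, $D_r(L)=2$.

## 8. A poset of right diameter 4

Let $F=\mathbb Z$ with the fence order: $i<i\pm1$ for each even $i$. Add incomparable elements $t_0,t_1$ above all of $F$. For each even $i$ and each $\varepsilon\in\{0,1\}$, add a chain $K_{i,\varepsilon}$ of order type $\mathbb Z$ with
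$$i<K_{i,\varepsilon}<t_\varepsilon.$$
There are no further comparabilities. Call the resulting poset $P$. Its comparability graph has diameter at most 3, so $D_r(P)\le4$. Note that $F={\downarrow}t_0\cap{\downarrow}t_1$.

*Every injective endomorphism $\alpha$ has spanning image.* The infinite maximal chains of $P$ are the chains $\{i\}\cup K_{i,\varepsilon}\cup\{t_\varepsilon\}$. They have type $1+\mathbb Z+1$, and every self-embedding of that type fixes both endpoints. Hence $\alpha$ permutes $t_0,t_1$, and so maps $F$ into $F$. An injective map of the two-way infinite path into itself that preserves adjacency is onto. Thus the image of $\alpha$ contains $F\cup\{t_0,t_1\}$, which is spanning.

Now fix $U$. Choose a finite set $E=\{e_1,\dots,e_k\}$ on which each non-injective member of $U$ is non-injective. The map $z\mapsto\sum_{e_j\le z}2^j$ is a monotone map from $P$ to the chain $\mathbb Z$, and is injective on $E$.

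For each $b\in B$, choose an even $v_b\in F$ with $v_b\le b$. Let $l$ be an even integer larger than every $|v_b-v_{b'}|$. Choose endomorphisms $\theta:P\to K_{0,0}$ and $\varphi:P\to K_{l,1}$ that are injective on $E$.

If $\theta$ or $\varphi$ equals $\gamma\circ\alpha$ with $\alpha\in U$, then $\alpha$ is injective and so has spanning image. Since each $K_{i,\varepsilon}$ is convex,
$$N(\theta)\subseteq K_{0,0},\qquad N(\varphi)\subseteq K_{l,1}.$$

Suppose $\theta,\varphi$ have distance at most 3. Lemma 1 gives $b,b'\in B$ and an endomorphism $\delta$ with $\delta(b)\in K_{0,0}$ and $\delta(b')\in K_{l,1}$. Choose $t,t'\in\{t_0,t_1\}$ with $b\le t$ and $b'\le t'$. Then $\delta(t)\le t_0$ and $\delta(t')\le t_1$. As $F$ lies below both $t$ and $t'$, it follows that $\delta(F)\subseteq F$.

Therefore $\delta(v_b)=0$ and $\delta(v_{b'})=l$. But a monotone self-map of $F$ cannot increase distances in $F$, so $l\le|v_b-v_{b'}|$, a contradiction. Hence $D_r(P)=4$.

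**Proof of Theorem D.** The first assertion is Lemma 3. The values $1,2,3$ are attained by $(\mathbb Q\cap[0,1])^2$, $\mathbb N$ and $\mathbb Z$, by Theorem A. The value 4 is attained by $P$, and $\infty$ by $F$. ∎

## 9. Transformation monoids of larger diameter

The bound 4 does not follow merely from the presence of constant maps. For $k\ge1$, let $S_k$ be the monoid of all maps
$$\theta_{t,v}:\mathbb C^k\to\mathbb C^k,\qquad x\mapsto(tx_1,t^2x_2,\dots,t^kx_k)+v\qquad(t\in\mathbb C,\ v\in\mathbb C^k).$$
Every element is constant or invertible. The right graph is defined as before, with $\gamma$ ranging over $S_k$.

**Proposition 12.** *The monoid $S_k$ has right diameter $k+2$.*

*Proof.* Take $U=\{\mathrm{id},c_0,c_{(1,\dots,1)}\}$. Every map is adjacent to a constant, and $c_v$ is adjacent to $c_{v+(t,t^2,\dots,t^k)}$ for every $t$. By Newton's identities and the fundamental theorem of algebra, every vector is a sum of $k$ vectors of the form $(t,t^2,\dots,t^k)$. So the diameter is at most $k+2$.

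Conversely, let $U$ be finite, and let $K$ be the countable field generated by the parameters of its members. Choose $v$ with coordinates algebraically independent over $K$. Consider a path from $\mathrm{id}$ to $\theta_{1,v}$.

Every neighbour of an invertible $\theta$ has the form $\theta\circ\alpha^{-1}\circ\beta$ with $\alpha,\beta\in U$, and $\alpha^{-1}\circ\beta$ has parameters in $K$. So the path contains a constant. Its first constant has value in $K^k$, and its last constant has value in $v+K^k$.

A step using $\gamma=\theta_{t,z}$ changes the value at $0$ by a vector in $K(t)^k$. If there are $r$ steps between the first and last constants, then $v\in K(t_1,\dots,t_r)^k$ for some $t_1,\dots,t_r$. Comparing transcendence degrees gives $r\ge k$. Hence the path has length at least $k+2$. ∎

We leave two questions open: a structural criterion for $D_r(P)=2$ valid for all posets, and whether the value 4 occurs for a poset without infinite antichains.
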